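\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\eps}{\epsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Sharp Bounds for Dunkl-Deformed Bose Gases: From Arbitrary Traps to Two Admissible Wigner Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Dunkl-deformed Bose gas with Wigner parameter $\nu$ in an arbitrary confining potential. In three or more dimensions, the factor by which the deformation changes the condensation temperature lies between its value in a box and $\min(\nu,2)$, and both limits are optimal. We also obtain the high-temperature heat capacity, with an error estimate that is uniform over all traps. In the universality class $s$ it tends to $sNk_B/\min(\nu,2)$, even in the presence of repulsive interactions. This limit alone does not yield the previously proposed bound $0<\nu\le2$.

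\noindent
We then show that the interval $0<\nu\le 2$ can be replaced by two points. Each of four physical requirements holds if and only if $\nu=1$ or $\nu=2$: a grand potential between the Boltzmann and Bose values, positive number cumulants, a realization by identical particles without attraction, and rotational invariance. The first three apply to every trap in every dimension, and the last holds for any interaction.
\end{abstract}

\section{Introduction}

The Dunkl formalism \cite{Dunkl} adds a reflection term to the derivative, and so realizes a freedom in the commutation relations first noticed by Wigner \cite{Wigner}. Applied to the ladder operators of a many-body system, it gives
\begin{equation}
[\phi_i,\phi_j^\dagger]=\delta_{ij}\left(1+(\nu-1)\hat R_i\right),
\end{equation}
where $\hat R_i$ is the parity of mode $i$ and $\nu>0$ is the Wigner parameter. The occupation operator $\hat N_i=\phi_i^\dagger\phi_i$ has the eigenvalues $0,\nu,2,2+\nu,4,\dots$, so that $\nu=1$ describes ordinary bosons.

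The statistical mechanics of such modes was initiated by Ubriaco \cite{Ubriaco}, who coupled the chemical potential to the undeformed number operator. Later work couples it to $\hat N=\sum_i\hat N_i$, and this is the model considered here. The homogeneous gas was treated in Ref.~\cite{Merabtine}, the harmonic trap in Ref.~\cite{HO24}, and low-dimensional power-law traps in Ref.~\cite{Hocine}. From the classical limit in harmonic traps, Benarous et al.\ \cite{Benarous} proposed the bound $0<\nu\le2$ and asked whether it persists with interactions. The closest work to ours is that of Medani et al.\ \cite{Medani}. They showed that a trap $|x|^\eta$ in $D$ dimensions enters the thermodynamics only through $s=D(1/\eta+1/2)$. They obtained the same bound for these traps, and argued from power series that it extends to regular potentials.

The aim of this paper is to remove the restriction to power laws and to determine exactly which values of $\nu$ are admissible. Our results are as follows.

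First, the power-law formulas become sharp bounds on the condensation temperature in general traps. The heat capacity jump is never negative, and in power-law traps it vanishes throughout $1<s\le2$.

Second, we determine the classical limit in every trap, and extend it to interacting gases. It equals $sNk_B/2$ at $\nu=2$, which corrects the value $sNk_B$ given in Refs.~\cite{Benarous,Medani}. Hence it does not distinguish $\nu=2$ from the excluded range $\nu>2$.

Finally, and this is the main result, we prove that each of four physical requirements is equivalent to $\nu\in\{1,2\}$. One of them builds on the idea that a statistics should not depend on the one-particle basis, which appears in the work of Polychronakos \cite{Poly} and of Medina S\'anchez and Daki\'c \cite{Dakic}.

Section 2 treats condensation in a general trap, and Section 3 the heat capacity. Section 4 is concerned with the classical regime. The admissible values of $\nu$ are found in Section 5.

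\section{General traps and their critical temperatures}

By a trap we mean a box, or a potential $V$ that is locally bounded, is bounded below, and satisfies $\int e^{-bV}d^Dx<\infty$ for all $b>0$. The one-particle Hamiltonian $h=p^2/2M+V$ then has a finite heat trace and a nondegenerate ground state. We write its levels as $0=\eps_0<\eps_1\le\dots$. For $H_0=\sum_i\eps_i\hat N_i$ and fugacity $z<1$, the partition function is \cite{Merabtine}
\begin{equation}
Z=\Tr\, z^{\hat N}e^{-\beta H_0}=\prod_i\frac{1+(ze^{-\beta\eps_i})^\nu}{1-(ze^{-\beta\eps_i})^2}.
\label{pf}
\end{equation}
The product reflects the decomposition
\begin{equation}
\hat N_i=2B_i+\nu F_i,\qquad B_i\in\{0,1,2,\dots\},\quad F_i\in\{0,1\}.
\label{mix}
\end{equation}
The gas is thus an ideal mixture of bosons of weight $2$ and fermions of weight $\nu$. (A Bose--Fermi structure of the single deformed oscillator is familiar from Ref.~\cite{Ply}.) We call the species of smaller weight \emph{light} and the other \emph{heavy}, and set
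\begin{equation}
\alpha=\min(\nu,2),\qquad r=\max(\nu,2)/\alpha .
\end{equation}
The mean of $\hat N_i$ is $n_\nu(\beta\eps_i-\ln z)$, where
\begin{equation}
n_\nu(t)=\frac{2}{e^{2t}-1}+\frac{\nu}{e^{\nu t}+1}.
\end{equation}

In this section and the next we describe the thermodynamic limit, as in Refs.~\cite{Benarous,Medani}, by the semiclassical density of states. With the bottom of the trap at zero energy, it reads
\begin{equation}
\rho(\eps)=A_D\int\big(\eps-V(x)\big)_+^{D/2-1}\,d^Dx ,
\label{rho}
\end{equation}
where $A_D$ is a constant. The excited states hold at most $N_{ex}(T,\nu)=\int_0^\infty n_\nu(\beta\eps)\rho(\eps)\,d\eps$ particles. Since $n_\nu(t)\sim1/t$ at small $t$, condensation occurs if and only if $\int_0^1\rho(\eps)\,d\eps/\eps<\infty$, whatever the value of $\nu$. We assume this here and in Section 3. Then $N_{ex}$ increases strictly with $T$, and $T_c(\nu)$ is defined by $N_{ex}=N$.

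For $\rho\propto\eps^{s-1}$ with $s>1$, the ratio $T_c(\nu)/T_c(1)$ equals \cite{Medani}
\begin{equation}
\tau_s(\nu)=\left[2^{1-s}+(1-2^{1-s})\nu^{1-s}\right]^{-1/s}.
\label{tau}
\end{equation}
Equivalently, with $\tau=\tau_s(\nu)$,
\begin{equation}
\int_0^\infty t^{s-1}\Psi(t)\,dt=0,\qquad \Psi(t)=n_\nu(t)-n_1(\tau t).
\label{zero}
\end{equation}
The bracket in (\ref{tau}) exceeds $2^{-s}$ and is a convex combination of $1$ and $\nu^{1-s}$. Hence $\tau$ lies strictly between $1$ and $\alpha$ when $\nu\neq1$.

The key fact is that $\Psi$ changes sign exactly once on $t>0$. To prove it, we multiply $\Psi$ by $(e^{2t}-1)(e^{\nu t}+1)(e^{\tau t}-1)$, which gives
\begin{equation}
tG(t):=-e^{(2+\nu)t}+\nu e^{(2+\tau)t}+2e^{(\nu+\tau)t}-(\nu+1)e^{2t}-e^{\nu t}+(2-\nu)e^{\tau t}+\nu-1 .
\label{G}
\end{equation}
The coefficients sum to zero. Therefore $G(t)=\int_0^\infty S(u)e^{ut}du$, where $S(u)$ is the sum of the coefficients whose exponent exceeds $u$. Differentiating (\ref{G}) gives $G(0)=4(\tau-1)$. There are three cases.
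\begin{itemize}
\item {\bf $1<\nu\le2$.} Between the successive points $0,\tau,\nu,2,\nu+\tau,2+\tau,2+\nu$, the function $S$ takes the values $1-\nu,\,-1,\,0,\,\nu+1,\,\nu-1,\,-1$.
\item {\bf $\nu>2$.} We have $S=1-\nu$ on $(0,\tau)$, and $S=-1$ on $(\tau,2)$ and on $(\nu+\tau,2+\nu)$. On $(2,\nu+\tau)$ we have $S=1+\nu\mathbf 1_{u<2+\tau}-\mathbf 1_{u<\nu}\ge0$.
\item {\bf $\nu<1$.} Between the successive points $0,\nu,\tau,\nu+\tau,2,2+\nu,2+\tau$, the values are $1-\nu,\,2-\nu,\,0,\,-2,\,\nu-1,\,\nu$.
\end{itemize}
In each case $S$ changes sign twice, say at $u_1$ and $u_2$. Then $(\partial_t-u_1)(\partial_t-u_2)G$ never vanishes. By Rolle's theorem $G$ has at most two real zeros, counted with multiplicity; this is Laguerre's rule of signs \cite{Laguerre}. For $t\to\pm\infty$, $G$ has the sign of $S$ at the ends of its support, which is the sign of $1-\nu$ and is opposite to that of $G(0)$. So $G$ has exactly one positive zero $t_*$, and $\Psi(t)$ has the sign of $(\nu-1)(t_*-t)$.

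Now let $w(t)=\rho(k_BTt)/t^{s-1}$. By (\ref{zero}),
\begin{equation}
N_{ex}(T,\nu)-N_{ex}(T/\tau,1)=k_BT\int_0^\infty t^{s-1}\Psi(t)\,[w(t)-w(t_*)]\,dt ,
\end{equation}
and the integrand has a fixed sign whenever $w$ is monotone. Setting $T=T_c(\nu)$, we obtain for $\nu>1$
\begin{equation}
\frac{T_c(\nu)}{T_c(1)}\ \begin{cases}\ \ge\tau_s(\nu)&\text{if }\rho(\eps)/\eps^{s-1}\text{ is nondecreasing},\\[2pt] \ \le\tau_s(\nu)&\text{if }\rho(\eps)/\eps^{s-1}\text{ is nonincreasing}.\end{cases}
\label{comp}
\end{equation}
Both inequalities are reversed for $\nu<1$.

A further bound needs no condition on $\rho$. Since $u/(e^{ut}-1)$ decreases with $u$, the difference
\[
n_\nu(t)-\nu n_1(\nu t)=\frac{2}{e^{2t}-1}-\frac{2\nu}{e^{2\nu t}-1}
\]
has the sign of $\nu-1$. Also $n_\nu(t)>n_1(2t)$. Hence $n_\nu(t)-n_1(\alpha t)$ has the sign of $\nu-1$, and $T_c(\nu)/T_c(1)-\alpha$ has the opposite sign. Moreover, (\ref{rho}) shows that $\rho/\eps^{D/2-1}$ is nondecreasing when $D\ge3$. Thus, \emph{for every trap in $D\ge3$,}
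\begin{equation}
\tau_{D/2}(\nu)\le\frac{T_c(\nu)}{T_c(1)}<\min(\nu,2)\quad(\nu>1),\qquad
\nu<\frac{T_c(\nu)}{T_c(1)}\le\tau_{D/2}(\nu)\quad(\nu<1).
\label{Tc}
\end{equation}
These bounds are optimal. The box attains $\tau_{D/2}$, and power-law traps approach the other end as $\eta\to0^+$, since $\tau_s\to\alpha$ as $s\to\infty$.

Applied to two power laws, (\ref{comp}) proves the monotonicity in $s$ observed graphically in Ref.~\cite{Medani}. It also covers traps without scale invariance. Take $D=3$ and $V=V_2+V_4$, with positive homogeneous terms of degrees $2$ and $4$ and any anisotropy. Rescaling $x$ by $\eps^{1/4}$ or $\eps^{1/2}$ in (\ref{rho}) shows that $\rho/\eps^{5/4}$ is nondecreasing and $\rho/\eps^{2}$ is nonincreasing. The ratio therefore lies between $\tau_{9/4}$ and $\tau_3$.

\section{Thermodynamics}

Let $H$ be any Hamiltonian that commutes with $\hat N$. Holding $N=\langle\hat N\rangle$ fixed requires $\Var(\hat N)\,d\ln z=\Cov(H,\hat N)\,d\beta$. The heat capacity $C=dU/dT$, with $U=\langle H\rangle$, is therefore
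\begin{equation}
\frac{C}{k_B}=\beta^2\left[\Var H-\frac{\Cov(H,\hat N)^2}{\Var\hat N}\right]=\beta^2\min_{a\in\mathbb R}\Var(H-a\hat N).
\label{C}
\end{equation}
For the ideal gas we introduce
\begin{equation}
I_k=\int_0^\infty(\beta\eps)^k\,v(\beta\eps-\ln z)\rho(\eps)\,d\eps,\qquad
v(t)=-n_\nu'(t)=\frac1{\sinh^2t}+\frac{\nu^2}{4\cosh^2(\nu t/2)} .
\end{equation}
Above the transition, (\ref{C}) gives $C_>=k_B(I_2-I_1^2/I_0)$. Below it, $z=1$ and $C_<=k_BI_2$.

The function $v$ is decreasing and behaves as $t^{-2}$ near zero. As $T\to T_c^+$ and $z\to1$, the integrals $I_1$ and $I_2$ therefore tend to their finite values at $z=1$, by dominated convergence. The integral $I_0$ also tends to its value at $z=1$, which may be infinite (use Fatou's lemma in that case). It follows that
\begin{equation}
(C_<-C_>)\big|_{T_c}=k_B\frac{I_1^2}{I_0}\bigg|_{z=1}\ge0,
\qquad\text{with equality if and only if }\int_0^1\frac{\rho(\eps)}{\eps^2}\,d\eps=\infty .
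\end{equation}
The criterion does not involve $\nu$. For power-law traps the heat capacity is continuous for all $1<s\le2$, as is well known in the undeformed case \cite{Bagnato}. The negative jump reported in Ref.~\cite{Medani} for $1<s<2$ results from replacing the divergent integral $I_0$ by the analytic continuation of $\zeta(s-1)$.

\section{Classical regime}

From now on, $\rho$ may be either the density (\ref{rho}) or the exact one, $\sum_i\delta(\eps-\eps_i)$, and condensation is not assumed. We set $y=z^\alpha$, $b=\alpha\beta$ and $Z_1(b)=\int e^{-b\eps}\rho(\eps)\,d\eps$. Equation (\ref{pf}) becomes
\begin{equation}
\ln Z=\int\varphi(ye^{-b\eps})\rho(\eps)\,d\eps,\qquad
\varphi(y)=\begin{cases}\ln\dfrac{1+y}{1-y^r},&\nu\le2,\\[10pt] \ln\dfrac{1+y^r}{1-y},&\nu\ge2.\end{cases}
\label{phi}
\end{equation}
The $k$th cumulant of $\hat N_i$ is $\alpha^k\varphi_k(ye^{-b\eps_i})$, where $\varphi_k=(y\partial_y)^k\varphi$. Expanding the logarithms, we find for each $k$ and for $y\le1/2$
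\begin{equation}
\varphi_k(y)=\sigma y\,[1+O(y^\delta)],\qquad
(\sigma,\delta)=\begin{cases}(1,\ \min(1,r-1)),&\nu\ne2,\\ (2,\ 2),&\nu=2.\end{cases}
\label{small}
\end{equation}
The dilute gas thus consists of particles with fugacity $y$, energies $\alpha\eps_i$ and $\sigma$ internal states.

Let $\xi=N/(\alpha Z_1(b))$, which tends to zero as $T\to\infty$, and suppose $\xi\le1/4$. Since $\varphi_1(y)\ge y/2$ on $(0,1)$, there is no condensate and $y\le2\xi$. The estimate (\ref{small}) then holds at all energies simultaneously, so that
\[
N=\alpha\sigma yZ_1(b)\,[1+O(\xi^\delta)],\qquad
\frac C{k_B}=\sigma y\,[1+O(\xi^\delta)]\min_a\int b^2(\eps-a)^2e^{-b\eps}\rho(\eps)\,d\eps .
\]
The second relation uses (\ref{C}) and the positivity of the integrand. The minimum equals $Z_1(b)c(b)$, where $c(b)=b^2(\ln Z_1)''(b)$ is the heat capacity of one particle in units of $k_B$. Hence, \emph{for every trap and every $\nu>0$,}
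\begin{equation}
\frac{C}{Nk_B}=\frac{c(\alpha\beta)}{\alpha}\,\big[1+O(\xi^\delta)\big],
\label{cl}
\end{equation}
\emph{where the constant in the error term depends only on $\nu$.}

This formula identifies the high-temperature universality classes. We say that a trap belongs to the class $s$ if $\mathcal N(E)=\int_0^E\rho\,d\eps$ satisfies $\mathcal N(uE)/\mathcal N(E)\to u^s$ as $E\to\infty$, for all $u>0$. By Karamata's Tauberian theorem \cite{Feller}, this is equivalent to
\begin{equation}
Z_1(ub)/Z_1(b)\to u^{-s}\quad\text{as }b\to0,\text{ for all }u>0.
\label{kar}
\end{equation}
If (\ref{kar}) holds, its left side is analytic and locally uniformly bounded in $\operatorname{Re}u>0$. By Vitali's theorem its derivatives at $u=1$ converge, and $c(b)\to s$. Conversely, if $c(b)\to s$, one integration gives $b(\ln Z_1)'\to-s$ and a second gives (\ref{kar}). Therefore
\begin{equation}
\lim_{T\to\infty}\frac{C}{Nk_B}=\frac{s}{\min(\nu,2)}\quad\Longleftrightarrow\quad\text{the trap belongs to the class }s .
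\label{limit}
\end{equation}

The same limit holds with interactions. We take the exact spectrum of a trap of class $s$ and $H=H_0+W$, where $W$ commutes with $\hat N$. We assume that for every $u>0$ there is a constant $w_u$ such that, as quadratic forms,
\begin{equation}
0\le W\le\hat N^2(uH_0+w_u).
\label{W}
\end{equation}
The lower bound may be relaxed to $W\ge-\text{const}\cdot\hat N$ by shifting the chemical potential. Examples include all bounded repulsive couplings $\sum W_{ij}\hat N_i\hat N_j$, and the three-dimensional Coulomb repulsion between the constituents in (\ref{mix}).

We apply the min--max principle in each eigenspace of $\hat N$. The levels of $H$ can then be labelled by the ideal configurations $\omega$, in such a way that
\[
E_\omega=E_\omega^0+\Delta_\omega,\qquad 0\le\Delta_\omega\le N_\omega^2(uE^0_\omega+w_u).
\]
The joint law of $(\hat N,H)$ is that of $(N_\omega,E_\omega)$ in the ideal ensemble reweighted by $e^{-\beta\Delta_\omega}$.

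Let $\beta\to0$ with $\Lambda=\sigma yZ_1(b)$ in the interval $[N/2\alpha,2N/\alpha]$. In the ideal ensemble, each joint cumulant of $N_\omega$ and $\beta E_\omega^0$ is a constant times $\sum_i(b\eps_i)^l\varphi_k(ye^{-b\eps_i})$. This is $O(yZ_1(b/2))$, which is bounded by (\ref{kar}). All their moments are thus bounded. Since $u$ is arbitrary, $\beta\Delta\to0$ in every $L^p$ with $p<\infty$.

Now $0\le1-e^{-\beta\Delta}\le\beta\Delta$. By H\"older's inequality, the interaction changes the first and second moments of $(\hat N,\beta H)$ by $o(1)$, uniformly in $\Lambda$. With (\ref{C}) and (\ref{small}), this gives
\[
\langle\hat N\rangle=\alpha\Lambda+o(1),\qquad \Var\hat N=\alpha^2\Lambda+o(1),\qquad C/k_B=s\Lambda+o(1).
\]
Because $\langle\hat N\rangle$ increases with $z$, the condition $\langle\hat N\rangle=N$ forces $\Lambda\to N/\alpha$. \emph{Thus $C/Nk_B\to s/\min(\nu,2)$ at fixed $N$ for every interaction satisfying (\ref{W}).}

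This limit is continuous in $\nu$. At $\nu=2$ the two species double both $N$ and $U$, and the factor $\sigma=2$ cancels, leaving $s/2$. If $N$ is taken literally as the number of particles, equipartition selects $\nu=1$ alone. If that number is taken to be $N/\alpha$, equipartition holds for all $\nu>0$. Neither reading gives the interval $(0,2]$, so a bound must come from finer properties of the gas.

\section{Physical bounds on the Wigner parameter}

We now ask when (\ref{pf}) describes a single Bose-like gas. The ideal Boltzmann and Bose gases with the same dilute limit are fixed by (\ref{small}):
\begin{equation}
\ln Z_{MB}=\sigma yZ_1(b),\qquad \ln Z_{BE}=-\sigma\int\ln(1-ye^{-b\eps})\rho(\eps)\,d\eps .
\end{equation}
Consider the following four requirements, the last two of which refer to the exact spectrum.
\begin{itemize}
\item {\bf (I) Grand potential.} At some temperature, $Z_{MB}\le Z\le Z_{BE}$ for all small $z$. The lower bound expresses statistical attraction. The upper bound is expected of any exchange statistics with repulsive forces, since these multiply each bosonic path weight by a factor of modulus at most one.

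\item {\bf (II) Bunching to all orders.} At some temperature, all cumulants of $\hat N$ are nonnegative for all small $z$, as they are in an ideal Bose gas.

\item {\bf (III) Identical particles without attraction.} For some unit $\kappa>0$ of particle number, $Z=1+\sum_{n\ge1}z^{\kappa n}\Tr_{\mathcal H_n}e^{-\beta H_n}$ for all $\beta$ and all small $z$. Here $\mathcal H_1$ is any one-particle space, with any Hamiltonian $h'$. The spaces $\mathcal H_{n+1}\subset\mathcal H_n\otimes\mathcal H_1$ are closed subspaces, and $H_n=h'_1+\dots+h'_n+W_n$ as a form on $\mathcal H_n$, with $W_1=0$ and $W_{n+1}\ge W_n\otimes1$. This class includes Bose, Fermi, para- and Gentile statistics, with internal states and arbitrary repulsive potentials.

\item {\bf (IV) Rotational invariance.} In an isotropic three-dimensional trap, take any one multiplet with angular momentum $\ell\ge1$. The Fock space of its $2\ell+1$ modes carries a unitary representation of $SO(3)$ that commutes with $\hat N$ and has $J_z=\lambda\sum_m m\hat N_m$ for some $\lambda>0$. In other words, angular momentum adds up by the same rule as energy and particle number.
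\end{itemize}
\emph{For every trap to which it applies, each of these requirements is equivalent to}
\begin{equation}
\boxed{\ \nu=1\quad\text{or}\quad\nu=2.\ }
\label{main}
\end{equation}
We prove the four equivalences in turn.

{\bf (I)} For $\nu<2$, we compare $(1+y)/(1-y^r)$ with $(1+y)/(1-y^2)=1/(1-y)$. This shows that $\varphi(y)+\ln(1-y)$ has the sign of $2-r$, which is that of $\nu-1$. For $\nu>2$ the same quantity equals $\ln(1+y^r)>0$. For $\nu=2$ we have $2y\le\varphi(y)\le-2\ln(1-y)$. Integrating against $\rho$, we obtain
\begin{equation}
Z\le Z_{BE}\quad\Longleftrightarrow\quad 0<\nu\le1\ \text{ or }\ \nu=2 ,
\label{upper}
\end{equation}
at each temperature and each fugacity separately. The same comparisons, with $-\ln(1-y)\ge y$, give $Z\ge Z_{MB}$ for all $\nu\ge1$. For $\nu<1$ we have $r>2$, so $\varphi(y)=y-y^2/2+o(y^2)$ and $Z<Z_{MB}$ for all small $z$. This proves (\ref{main}).

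The violations are proportional to $\rho$ and therefore survive the thermodynamic limit. In particular, the upper bound alone excludes the whole range $1<\nu<2$ admitted in Refs.~\cite{Benarous,Medani}.

{\bf (II)} Expanding the logarithm of (\ref{pf}) gives the absolutely convergent cycle expansion
\begin{equation}
\ln Z=\sum_{k\ge1}\frac{z^{2k}}{k}Z_1(2k\beta)+\sum_{k\ge1}\frac{(-1)^{k+1}z^{k\nu}}{k}Z_1(k\nu\beta)=:\sum_q\gamma_qZ_1(q\beta)z^q ,
\end{equation}
where equal powers of $z$ have been collected. The coefficients $\gamma_q$ do not depend on the trap. The cumulants are $(z\partial_z)^p\ln Z$, so (II) states that $\ln Z$ is a completely monotone function of $-\ln z$ on a half-line. By Bernstein's theorem \cite{Feller}, such a function is the Laplace transform of a positive measure. By uniqueness of Laplace transforms, (II) is then equivalent to $\gamma_q\ge0$ for all $q$. Now
\begin{equation}
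\gamma_{2\nu}=\begin{cases}1/\nu-1/2,&\nu\text{ an integer},\\ -1/2,&\text{otherwise}.\end{cases}
\end{equation}
Thus $\nu$ must be an integer not exceeding $2$. Conversely, for $\nu=1$ we have $\gamma_k=1/k$. For $\nu=2$ the only nonzero coefficients are $\gamma_{2k}=2/k$ with $k$ odd. This proves (\ref{main}), and gives the upper bound $\nu\le2$ a meaning: it is the positivity of a cycle weight.

{\bf (III)} Suppose that (III) holds and $\nu\ne2$. The leading term of $Z-1$ is $z^\alpha Z_1(\alpha\beta)$. Hence $\kappa=\alpha$, and $h'$ has the spectrum $\alpha\eps_i$, with a unique state $\psi_0$ of zero energy. We compare the coefficients of each power of $z$ and let $\beta\to\infty$. Only the lowest mode survives in (\ref{pf}), so
\begin{equation}
1+\sum_{n\ge1}d_nz^{\alpha n}=\frac{1+z^\nu}{1-z^2},\qquad d_n=\dim\ker H_n .
\label{dn}
\end{equation}
Since $W_n\ge0$, a zero-energy state of $H_n$ must be a multiple of $\psi_0^{\otimes n}$, and $d_n\le1$. If $d_{n+1}=1$, then $\psi_0^{\otimes n}$ belongs to $\mathcal H_n$ and has zero interaction energy, so $d_n=1$.

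The right side of (\ref{dn}) has infinitely many terms. Therefore $d_n=1$ for all $n$, and $(1+z^\nu)(1-z^\alpha)=1-z^2$. This is impossible for $\alpha=2$, and for $\alpha=\nu$ it gives $\nu=1$.

Conversely, $\nu=1$ is the ideal Bose gas. For $\nu=2$, take $\kappa=2$, $h'=2h\oplus2h$ and $W_n=0$. Let $\mathcal H_n$ consist of the graded-symmetric tensors, with the first summand bosonic and the second fermionic. This reproduces (\ref{pf}).

{\bf (IV)} In a finite-dimensional representation of $SO(3)$, the eigenvalues $j$ of $J_z$ are integers, and their multiplicities satisfy $d(j-1)\ge d(j)$ for $j\ge1$. Suppose that (IV) holds and $\nu\ne2$.

The sector $\hat N=\alpha$ contains one light particle and has the eigenvalues $\lambda\alpha m$ with $|m|\le\ell$. This forces $\lambda\alpha=1$. A light particle in mode $m$ then carries $J_z=m$, and a heavy one carries $rm$. Hence $r$ is an integer, with $r\ge2$.

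The sector $\hat N=r\alpha$ contains either one heavy particle or $r$ light ones. The heavy particle contributes one state at $j=r\ell$ and none at $j=r\ell-1$. If $\nu>2$, the light particles are bosons and contribute exactly one state at each of these values. Then $d(r\ell)=2>d(r\ell-1)=1$, a contradiction. If $\nu<2$, they are fermions and reach at most $j=r\ell-r(r-1)/2$. For $r\ge3$ this gives $d(r\ell)=1>d(r\ell-1)=0$, again a contradiction. Only $r=2$ remains, that is, $\nu=1$.

Conversely, for $\nu=1$ the usual representation has $\lambda=1$. For $\nu=2$, rotating both species gives $J_z=\sum_m m(B_m+F_m)$, so $\lambda=1/2$. This completes the proof of (\ref{main}).

The last argument is related to the classification in Ref.~\cite{Dakic}, which assumes integer occupations and invariance under $U(d)$ for every number $d$ of modes. Here integrality is derived, and rotations of a single multiplet suffice. Since the Hamiltonian plays no role in (IV), the restriction (\ref{main}) holds for any interaction. Together with the interacting classical limit of Section 4, this answers the question raised in Ref.~\cite{Benarous}.

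\section{Conclusions}

We have extended the thermodynamics of the Dunkl-deformed Bose gas from power-law potentials to arbitrary traps. In the semiclassical description, the power-law results become the optimal bounds (\ref{comp}) and (\ref{Tc}) on the critical temperature. The high-temperature heat capacity is given by (\ref{cl}) for the exact spectrum as well, and its limit $sNk_B/\min(\nu,2)$ is unchanged by interactions of the class (\ref{W}).

The main result replaces the interval $0<\nu\le2$ by the two values $\nu=1$ and $\nu=2$. The first is the ordinary Bose gas. The second has one bosonic and one fermionic state at each energy level. The restriction concerns the interpretation of the model as a single Bose-like gas: by (\ref{mix}), every $\nu>0$ still defines a consistent mixture of two species. Under any one of the requirements (I)--(IV), however, the Wigner parameter cannot be varied continuously, and $\nu=2$ is the only admissible deformation.

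\section*{Data Availability Statements}

All results are analytical, and no data were generated.

\end{document}
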